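\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{citedthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bp}{\mathbf{B}_+}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
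\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Newt}{Newt}

\begin{document}

\title[Deformation invariance of torus charts]{Torus charts on log Calabi--Yau varieties\\
\small{and their invariance under deformation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The explicit constructions of mirrors to log Calabi--Yau varieties typically assume that the variety contains an open algebraic torus, that is, that it is of cluster type. We prove in every dimension that this property is invariant under log smooth deformations whenever the boundary supports a nef divisor. This covers all log smooth affine families of log Calabi--Yau varieties, as well as proper Landau--Ginzburg models. Invariance was previously known for pairs on terminal Fano varieties, by work of Moraga--Oda. In the affine case we show moreover that the open tori in any two fibers are in bijection, and we obtain explicit equations for all fibers from those of a single one: only the coefficients of the exchange polynomials vary. In particular, deformations of smooth cluster varieties of full rank with irreducible exchange binomials are again cluster varieties, with the same exchange matrix.
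\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Mirror symmetry for a log Calabi--Yau variety $U$ is best understood when $U$ contains an open algebraic torus. This is the case for cluster varieties \cite{GHK}, and for the blow-ups of toric varieties whose wall structures were computed by Arg\"uz--Gross \cite{AG}. For affine $U$, it is the hypothesis of the Frobenius structure theorem of Keel--Yu \cite{KY}, and of Fei's computation of theta products from exchange polynomials \cite{Fei}. In birational geometry the same condition is known as being of \emph{cluster type} \cite{Corti,EFM}.

The counts of curves from which Gross and Siebert construct the mirror \cite{GS} do not change when $U$ is deformed together with a normal crossings compactification. It is therefore natural to ask whether such a deformation can create or destroy an open torus. This is a rationality problem, and rationality itself can jump in smooth projective families \cite{HPT}. Moreover, an open torus is not compact, so its infinitesimal rigidity says nothing about nearby fibers. Indeed, if the family is allowed to degenerate at infinity, a torus deforms to irrational affine log Calabi--Yau threefolds -- see Example \ref{Ex: cubic}.

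In this paper we solve the problem for all affine families, and more generally for all families whose boundary supports a nef divisor. We do not know whether this last assumption can be removed.

\subsection{Background}
A \emph{torus chart} on a smooth variety $U$ is an open embedding into $U$ of an algebraic torus with a closed subset of codimension at least two removed. A \emph{log smooth family} is the complement $\cU$ of a relative simple normal crossings divisor in a smooth projective family over a base $S$. We call it \emph{semi-positive} if, in some projective compactification over $S$, the complement of $\cU$ is the support of an effective relatively nef Cartier divisor. Affine families are semi-positive.

The study of torus charts in families was initiated by Ji--Moraga \cite{JM}, who proved that being of cluster type is a constructible condition for $\QQ$-factorial terminal Fano varieties. Moraga--Z\'u\~niga \cite{MZ} studied singular limits, where finite quotients of cluster type pairs appear. The closest result to ours is due to Moraga--Oda \cite{MO}. Using invariance of plurigenera, they prove that being of cluster type is constant in families of index one log Calabi--Yau pairs on terminal Fano varieties which admit a simultaneous $\QQ$-factorial dlt modification. We make no Fano assumption, and our boundary need not even be big.

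\subsection{Outline of the paper and main results}
In \S\ref{Sec: single} we consider a single variety. We recall how a torus chart is encoded by a birational contraction to a toric variety, which is an isomorphism near the torus fixed points. In \S\ref{Sec: families} we turn to families and show that torus charts specialize. In \S\ref{Sec: deforming} we show that they also deform, and obtain our main result.

\begin{citedthm}[= Theorem \ref{Thm: main}]
Let $\cU\to S$ be a semi-positive log smooth family over a connected base, whose fibers carry non-zero logarithmic forms of top degree. If one fiber has a torus chart, then every fiber has one. In particular, every fiber is rational.
\end{citedthm}

To deform the contraction to a toric variety, we must extend the sections of a line bundle which is not known to be pseudo-effective on nearby fibers. As in the work of de Fernex--Hacon \cite{dFH}, we do this by running a minimal model program on the total space and restricting it to the central fiber. There are two difficulties. First, a flip might create new divisors in the central fiber lying over its boundary. We show that semi-positivity prevents this (Proposition \ref{Prop: core}). Second, without a Fano assumption there is at first no such program to run. We produce one by a continuity argument, based on separation of jets at the torus fixed points (Proposition \ref{Prop: continuity}).

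In \S\ref{Sec: equations} we treat affine families. Each divisor outside an open torus is described by a lattice vector and an exchange polynomial. The vectors and the Newton polytopes of these polynomials form the \emph{tropical type} of the torus.

\begin{citedthm}[= Theorem \ref{Thm: affine}]
Let $\cU\to S$ be an affine log smooth family of log Calabi--Yau varieties over a connected base. For any two fibers there is a bijection between their sets of open tori which preserves tropical types.
\end{citedthm}

This gives equations for every fiber; see Examples \ref{Ex: hypersurface} and \ref{Ex: cluster}. Finally, in \S\ref{Sec: comparison} we translate the main result into the language of singular pairs, and compare it with \cite{MO}.

\begin{citedthm}[= Theorem \ref{Thm: pairs}]
Being of cluster type is constant in connected families of index one log Calabi--Yau pairs which have terminal interior, admit a simultaneous log resolution, and whose boundary is the support of an effective relatively nef divisor.
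\end{citedthm}

\textbf{Conventions.} We work over $\CC$ and follow \cite{KM} for the minimal model program (MMP). We fix dual lattices $M$ and $N$ of rank $n\geq1$, and set $T=\Spec\CC[M]$, with coordinates $x_1,\dots,x_n$ and volume form $\Omega_T=d\log x_1\wedge\dots\wedge d\log x_n$. We identify prime divisors on birational varieties when they define the same valuation. A \emph{birational contraction} is a birational map whose inverse contracts no divisor. We write $\Bp$ for the augmented base locus.

\section{Torus charts: the case of a single variety}
\label{Sec: single}

Let $U$ be a smooth connected quasi-projective variety of dimension $n$. Let $X$ be a smooth projective compactification such that $D=X\setminus U$ is a simple normal crossings (snc) divisor. A \emph{log form} on $U$ is a section of $\omega_X(D)$. We call $U$ \emph{log Calabi--Yau} if it has a log form without zeros on $U$. The following standard facts will be used throughout.
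\begin{itemize}
\item[(F1)] A log form has order at least $-1$ along every divisorial valuation. Equality holds precisely for the valuations which are monomial with respect to $D$, and whose center is not contained in the zero locus of the form as a section of $\omega_X(D)$.
\item[(F2)] A regular $n$-form on a smooth variety vanishes along every divisorial valuation whose center has codimension at least two.
\end{itemize}

\begin{definition}
A \emph{torus chart} on $U$ is a birational map $\varphi:T\dra U$ such that every prime divisor of $T$ is a prime divisor of $U$. Equivalently, $\varphi$ is an open embedding outside a closed subset of codimension at least two.
\end{definition}

Assume that $U$ has a torus chart $\varphi$ and a log form $\Omega\neq0$. By (F1) the function $\Omega/\Omega_T$ has no poles on $\PP^n\supset T$, so
\begin{equation}
\label{Eq: form}
\Omega=c\,\Omega_T,\qquad c\in\CC^*.
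\end{equation}
If $U$ is affine, then $\varphi$ extends to a morphism on $T$. This morphism is \'etale by \eqref{Eq: form} and birational, hence an open embedding.

\begin{example}
\label{Ex: basic}
Let $F\in\CC[x_2^{\pm1},\dots,x_n^{\pm1}]$ define a smooth irreducible hypersurface. Then
\[U=\{x_1x_1'=F\}\subset\CC^2\times(\CC^*)^{n-1}\]
is an affine log Calabi--Yau variety. It contains the open tori $\{x_1\neq0\}$ and $\{x_1'\neq0\}$.
\end{example}

\subsection{The contraction to a toric variety}
Set $Z=\dv(\Omega)+D$, an effective divisor. We call a component of $D$ \emph{polar} if $\Omega$ has a pole along it, that is, if it is not a component of $Z$. A \emph{corner} is a point where $n$ polar components meet. The next statement is a form of the familiar identification of the skeleton of $U$ with $N_\RR$; compare \cite[\S2]{KY}.

\begin{proposition}
\label{Prop: toric}
After a sequence of blow-ups of strata of $(X,D)$, there is a smooth projective fan $\Sigma$ in $N_\RR$ such that $\psi=\varphi^{-1}:X\dra X_\Sigma$ satisfies the following.
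\begin{enumerate}
\item It is a birational contraction. It contracts $Z$, and identifies the polar components with the toric divisors.
\item It is a local isomorphism at each corner, and maps the corners bijectively to the torus fixed points.
\item Every stratum of $D$ which is not contained in $Z$ contains a corner.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the closure of the union of the zeros and poles in $U$ of $\Omega,x_1,\dots,x_n$. The order of $R$ along monomial valuations is a piecewise linear function on the cone complex of $D$. Every rational subdivision of this complex is refined by one coming from blow-ups of strata, so we may assume that the function is linear on each cone. The strict transform of $R$ then contains no stratum. Thus, at the generic point of each stratum, every $x_i$ is a unit times a monomial in local equations of $D$. Also, no corner lies on $Z$.

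Let $z$ be a corner, with local equations $y_1,\dots,y_n$ of $D$, and write $x_i=u_i\prod_jy_j^{a_{ij}}$ with $u_i$ units. Since $\Omega_T$ generates $\omega_X(D)$ at $z$, we have $\det(a_{ij})\neq0$. Take a monomial valuation $v$ at $z$ with rationally independent weights. The values $v(x_i)$ are rationally independent, so they generate the value group of $\CC(x_1,\dots,x_n)$. Hence $\det(a_{ij})=\pm1$. It follows that $\psi$ maps a neighborhood of $z$ isomorphically to a neighborhood of the fixed point in the affine toric variety of a smooth $n$-dimensional cone $\sigma_z\subset N_\RR$.

By (F1) and \eqref{Eq: form}, the toric divisorial valuations are exactly the monomial ones centered at strata not contained in $Z$. Those centered at strata of positive dimension lie in finitely many cones of dimension less than $n$. Hence the closed cones $\sigma_z$ cover $N_\RR$. The center of a valuation in $\sigma_z$ contains $z$, which proves (3). A rational point of $\sigma_z\cap\sigma_{z'}$ lies in the common face determined by its center, so the cones $\sigma_z$ and their faces form a smooth complete fan $\Sigma$. Statements (1) and (2) follow, since the divisors of $T$ are divisors of $U$ and $\Omega_T$ generates the log canonical bundle of $X_\Sigma$.

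Finally, choose a projective fan refining $\Sigma$, and a sequence of blow-ups of strata of $X_\Sigma$ dominating it. The resulting toric variety is projective. Performing the corresponding blow-ups on $X$ preserves (1)--(3).
\end{proof}

\subsection{Exchange polynomials}
Let $m\in N$ be non-zero, and let $F\in\CC[M\cap m^\perp]$ be irreducible. We denote by $T_{m,F}$ the torus birational to $T$ whose characters are $x^aF^{-\langle a,m\rangle}$ for $a\in M$. The two tori agree outside the divisors $\{F=0\}$. The following description of the divisors outside a chart is well known; compare \cite{GHK,Corti}.

\begin{proposition}
\label{Prop: exchange}
Let $U$ be log Calabi--Yau with a torus chart, and let $E$ be a prime divisor of $U$ which is not a divisor of $T$. Define $m_E\in N$ by $\langle a,m_E\rangle=\ord_E(x^a)$. Then $m_E\neq0$, and the center of $E$ on a toric variety having the ray $\RR_{\geq0}m_E$ is a hypersurface $\{F_E=0\}$ in the corresponding toric divisor. Moreover, $E$ is the divisor $\{F_E=0\}$ of $T_{m_E,F_E}$.
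\end{proposition}

\begin{proof}
We have $\ord_E\Omega_T=0$. If $m_E=0$, then $E$ has a center on $T$ of codimension at least two, contradicting (F2). So $m_E\neq0$, and the center $C$ meets the open orbit of the toric divisor $\{y=0\}$ of this ray. It is not the whole divisor, along which $\Omega_T$ has a pole. Let $f_1,\dots,f_k$ be local coordinates on this divisor cutting out $C$ at its generic point. The form $\Omega_T/(f_1\cdots f_k)$ has logarithmic poles there, so $\sum_i\ord_Ef_i\leq1$. Hence $k=1$, and we can take $f_1=F_E$ to be an irreducible Laurent polynomial, with $\ord_EF_E=1$. By the local form of (F1), $E$ is monomial in $y$ and $F_E$, so it is determined by $m_E$ and $F_E$. The same argument applies to the divisor $\{F_E=0\}$ of $T_{m_E,F_E}$, and gives the same valuation.
\end{proof}

We call $F_E$, which is defined up to a unit, the \emph{exchange polynomial} of $E$. For $f\in\CC[M]$, let $f_{E,j}$ be the sum of the terms of $f$ whose exponent $a$ satisfies $\langle a,m_E\rangle=-j$. Proposition \ref{Prop: exchange} gives
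\begin{equation}
\label{Eq: ring}
\cO(U)=\{f\in\CC[M]~|~F_E^{\,j}\text{ divides }f_{E,j}\text{ for all }E\text{ and all }j>0\}.
\end{equation}

\begin{definition}
The \emph{tropical type} of the chart is the list of the pairs $(m_E,\Newt F_E)$, up to reordering, translation of the polytopes, and change of basis of $M$.
\end{definition}

\section{Torus charts: the case of a family}
\label{Sec: families}

\subsection{Semi-positive families}
\begin{definition}
A \emph{log smooth family} over $S$ is a morphism $\cU=\cX\setminus\cD\to S$, where $\pi:\cX\to S$ is smooth and projective with connected fibers, and $\cD$ is a relative snc divisor. It is \emph{semi-positive} if, locally on $S$, there is a compactification $\overline{\cU}$ of $\cU$, projective over $S$, and an effective Cartier divisor $W$ on $\overline{\cU}$ which is nef over $S$ and has support $\overline{\cU}\setminus\cU$.
\end{definition}

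No condition is imposed on the singularities of $\overline{\cU}$. Both notions are preserved by base change to a smooth curve. We denote the fibers over $s\in S$ by $U_s$, $X_s$ and $D_s$.

\begin{example}
If $\cU\to S$ is affine, we can take for $\overline{\cU}$ a projective closure, and for $W$ the hyperplane at infinity. If $\cD$ is the support of a fiber of a morphism $\cX\to\PP^1$, we can take for $W$ this fiber. The second case is that of proper Landau--Ginzburg models, where for $n\geq2$ the boundary is not big.
\end{example}

By the degeneration of the logarithmic Hodge--de Rham spectral sequence \cite{Del}, the sheaf $\pi_*\omega_{\cX/S}(\cD)$ is locally free and commutes with base change. We assume from now on that it is non-zero, and that the family is semi-positive.

Until Theorem \ref{Thm: main}, the base $S$ is a smooth affine curve with generic point $\eta$, and $0\in S$ is the point cut out by a function $\tau$. We shrink $S$ around $0$ whenever convenient. We fix a section $\Omega$ of $\omega_{\cX/S}(\cD)$ whose restriction $\Omega_s$ to each fiber is non-zero.

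Semi-positivity is used only through the next lemma.

\begin{lemma}
\label{Lem: center}
Let $V$ be a normal quasi-projective variety, birational to $\cU$ over $S$, such that every prime divisor of $V$ is a divisor of $\cU$. Assume that the fiber $V_0$ is non-empty and normal. If $\Omega_0$ does not vanish along a prime divisor $\Gamma$ of $V_0$, then $\Gamma$ is a divisor of $U_0$.
\end{lemma}

\begin{proof}
Note that $V_0$ is the divisor $U_0$, so the statement makes sense. Choose a projective resolution $\mu:Y\to V$ with a morphism $h:Y\to\overline{\cU}$. The divisor $h^*W$ is effective, $\mu$-exceptional and $\mu$-nef. By the negativity lemma \cite[Lemma 3.39]{KM} it is zero, so $h(Y)\subset\cU$.

The strict transform of $V_0$ in $Y$ is proper over $V_0$ and maps to $U_0$. Hence the valuation $\ord_\Gamma$ has a center on $U_0$. By (F2) this center is a divisor.
\end{proof}

\subsection{Specializing a torus chart}
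The first half of the following proof is a simple instance of the specialization of birational types of volume forms \cite{KT,CKT}.

\begin{proposition}
\label{Prop: specialization}
Let $x_1,\dots,x_n$ be the coordinates of a torus chart on $U_\eta$, defined over $\CC(S)$. After multiplying them by powers of $\tau$, every prime divisor of $T\times S$ is a divisor of $\cU$, and the $x_i$ restrict to the coordinates of a torus chart on $U_0$. If $\cU$ is affine, then $T\times S\to\cU$ is an open embedding.
\end{proposition}

\begin{proof}
By \eqref{Eq: form} we have $\Omega=c\,\Omega_T$ with $c\in\CC(S)^*$. For a divisorial valuation $v$ over $0$, let $a(v)-1$ and $a_T(v)-1$ be the orders of $\Omega\wedge d\log\tau$ and of $\Omega_T\wedge d\log\tau$. These forms have logarithmic poles on $\cX$ and on $\PP^n\times S$ respectively. So $a(v)$ and $a_T(v)$ are non-negative, and
\[a(v)=a_T(v)+\ord_0(c)\,v(\tau).\]
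Taking $v=\ord_{T\times\{0\}}$ gives $\ord_0(c)\geq0$. Taking $v=\ord_{X_0}$, for which $a(v)=0$, then gives $\ord_0(c)=0$ and $a_T(v)=0$. Hence $\ord_{X_0}$ is monomial in $x_1,\dots,x_n,\tau$, with value $1$ on $\tau$. After rescaling the $x_i$ by powers of $\tau$, it equals $\ord_{T\times\{0\}}$.

Now, after shrinking $S$, all prime divisors of $T\times S$ are divisors of $\cU$, and $\Omega_0=c(0)\Omega_T$. Lemma \ref{Lem: center} with $V=T\times S$ shows that we obtain a torus chart on $U_0$. If $\cU$ is affine, then $T\times S\dra\cU$ is a morphism, which is \'etale and birational.
\end{proof}

\section{Deforming a torus chart}
\label{Sec: deforming}

In this section we assume that $U_0$ has a torus chart, and we allow $S$ to be replaced by an \'etale neighborhood of $0$. We may thus assume that the strata of $\cD$ have irreducible fibers. Blow-ups of strata of $D_0$ then extend to the family, so we may assume that
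\[\psi:X_0\dra X_\Sigma\]
is as in Proposition \ref{Prop: toric}. The corners of $X_0$ extend to sections $z_1,\dots,z_k$ of $\pi$, which are strata of $\cD$. Set $\cZ=\dv(\Omega)+\cD$. This is an effective divisor without vertical components, and it restricts to $Z_0=\dv(\Omega_0)+D_0$.

Let $G\subset X_0\setminus Z_0$ be the open set where $\psi$ is defined. It contains every point where $\psi$ is a local isomorphism, and in particular the corners. Fix a very ample divisor $H$ on $X_\Sigma$, and let $L_0$ be the strict transform on $X_0$ of a general member of $|H|$. Then $L_0|_G\sim\psi^*H$. As $\psi$ is a birational contraction,
\begin{equation}
\label{Eq: sections}
H^0(G,mL_0)=H^0(X_\Sigma,mH)\qquad\text{for all }m\geq0.
\end{equation}
Since $X_0$ is rational, $H^1(\cO_{X_0})=H^2(\cO_{X_0})=0$. So the relative Picard scheme is \'etale along its fiber over $0$, and we may assume that every line bundle on $X_0$ extends to $\cX$. Let $\cL$ be a divisor class extending $L_0$.

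\subsection{Admissible models}
\begin{definition}
An \emph{admissible model} is a normal $\QQ$-factorial variety $\cX'$, projective over $S$, with a birational contraction $\cX\dra\cX'$ over $S$ which contracts all components of $\cZ$ and is a local isomorphism at every point of $G$.
\end{definition}

We write $\cD'$ for the push-forward of $\cD$, and view $G$ as an open subset of the irreducible fiber $X'_0$. The point of the next proposition is that $X'_0$ is independent of the model up to codimension two.

\begin{proposition}
\label{Prop: core}
Let $\cX'$ be an admissible model.
\begin{enumerate}
\item We have $K_{\cX'/S}+\cD'\sim0$. The pair $(\cX',\cD'+X_0')$ is dlt, and each of its log canonical centers contains a corner.
\item The fiber $X'_0$ is normal, and $X'_0\setminus G$ has codimension at least two in $X'_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\cZ$ is contracted, the divisor of $\Omega\wedge d\log\tau$ on $\cX'$ is $-\cD'-X_0'$. So the log discrepancy of a divisorial valuation $v$ for $(\cX',\cD'+X_0')$ is the sum of $v(\cZ)$ and its log discrepancy for $(\cX,\cD+X_0)$. In particular the pair is log canonical.

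Suppose that $v$ has log discrepancy zero and lies over $0$. Its center on $\cX$ is either $X_0$ or a stratum of $D_0$ not contained in $Z_0$. By Proposition \ref{Prop: toric}(3) this center contains a corner, and so does the center of $v$ on $\cX'$. An arbitrary log canonical center meets $X'_0$, and intersections of log canonical centers are unions of such centers \cite[Theorem 7.5]{Kol}. So every log canonical center contains a corner. Near the corners the pair is snc, hence it is dlt.

(2) Normality follows from (1) and \cite[Corollary 5.52]{KM}. Let $\Gamma$ be a prime divisor of $X_0'$. If $\Gamma\subset\cD'$, then $\Gamma$ is a log canonical center, so it meets $G$. Suppose that $\Gamma\not\subset\cD'$. By adjunction, the divisor of $\Omega_0$ on $X'_0$ is minus the different of $\cD'$, so $\Omega_0$ does not vanish along $\Gamma$. Lemma \ref{Lem: center} with $V=\cX'\setminus\cD'$ shows that $\Gamma$ is a divisor of $U_0$. It is not a component of $Z_0$, so its generic point lies in $G$.
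\end{proof}

To construct an admissible model we use the following three results.
\begin{itemize}
\item A projective $\QQ$-factorial dlt pair of numerical log Kodaira dimension zero has a good minimal model \cite{Gon}.
\item If one fiber of a projective relative snc pair over a smooth base, with rational coefficients in $(0,1]$, has a good minimal model, then the pair has a good minimal model over the base \cite[Theorem 1.2]{HMX}.
\item If a $\QQ$-factorial dlt pair has a relative good minimal model, then its relative MMP with scaling of an ample divisor terminates \cite[Corollary 2.9]{HX}.
\end{itemize}

\begin{lemma}
An admissible model exists.
\end{lemma}

\begin{proof}
We have $K_{X_0}+D_0\sim Z_0$. The pull-back of $Z_0$ to a resolution of $\psi$ is exceptional over $X_\Sigma$, because $\psi$ is a birational contraction which contracts $Z_0$. Hence $Z_0$ has Iitaka dimension and numerical dimension zero. By the results above, a $(K_\cX+\cD)$-MMP over $S$ ends with a model $\cX'$ on which the push-forward $\cZ'$ of $\cZ$ is relatively semi-ample. By semicontinuity $\cZ$ has Iitaka dimension zero on $X_\eta$. As $\cZ'$ is effective and horizontal, it is zero. Every curve contracted during the program lies in the transform of $\cZ$, so $\cX\dra\cX'$ is a local isomorphism outside $\cZ$, and in particular along $G$.
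\end{proof}

\subsection{Extending sections}
Fix an admissible model $\cX'$, an ample divisor $A$ on it, and let $\cL'$ be the push-forward of $\cL$. For $t\geq0$ set
\[\cL_t=\cL'+tA.\]
We call a rational number $t\geq0$ \emph{good} if $\Bp(\cL_t|_{X'_\eta})$ contains none of the points $z_j(\eta)$. All sufficiently large $t$ are good.

\begin{proposition}
\label{Prop: extension}
If $t$ is good, then $\cL_t$ has a finitely generated section ring over $S$, and the restriction map
\[H^0(\cX',m\cL_t)\longrightarrow H^0(G,m\cL_t|_G)\]
is surjective for all sufficiently divisible $m$.
\end{proposition}

\begin{proof}
We can write $\cL_t\sim_\QQ A'+B$, with $A'$ ample and $B$ effective and containing none of the sections $z_j$. By Proposition \ref{Prop: core}(1), every log canonical center of $(\cX',\cD')$ contains one of these sections. So $(\cX',\cD'+\epsilon B)$ is dlt for small rational $\epsilon>0$. For $0<\delta\ll\epsilon$, let $\Theta$ be the sum of $(1-\delta)\cD'+\epsilon B$ and a general effective $\QQ$-divisor in the ample class $\epsilon A'+\delta\cD'$. Then $(\cX',\Theta)$ is klt, $\Theta$ is big, and
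\[K_{\cX'/S}+\Theta\sim_\QQ\epsilon\cL_t.\]
By \cite[Corollary 1.4.2]{BCHM} and the base point free theorem, there is a finite $\cL_t$-MMP
\[\cX'=\cX^0\dra\cX^1\dra\cdots\dra\cX^r\]
over $S$, at the end of which the transform of $\cL_t$ is semi-ample and big. This gives finite generation.

We claim that every $\cX^i$ is admissible. Suppose that $\cX^i$ is. A multiple of $\cL_t|_G\sim_\QQ\psi^*H+tA|_G$ is generated by its sections on $G$. By Proposition \ref{Prop: core}(2), sections of a sufficiently divisible multiple extend to the fiber $X^i_0$. So $\cL_t$ has non-negative degree on every curve in $X_0^i$ which meets $G$. The next extremal contraction therefore contracts no curve meeting $G$, and is a local isomorphism along $G$ by Zariski's main theorem. Hence $\cX^{i+1}$ is admissible.

For sufficiently divisible $m$, the divisor $m\cL_t-X_0^r$ on $\cX^r$ is Cartier, and differs from $K_{\cX^r}+\Theta$ by the relatively nef and big class $(m-\epsilon)\cL_t$. By Kawamata--Viehweg vanishing, the map
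\[H^0(\cX^r,m\cL_t)\longrightarrow H^0(X^r_0,m\cL_t|_{X^r_0})\]
is surjective. Its source is $H^0(\cX',m\cL_t)$. Its target is $H^0(G,m\cL_t|_G)$, again by Proposition \ref{Prop: core}(2).
\end{proof}

We now need the moving Seshadri constant $\epsilon(\|L\|;z)$ of a real divisor class $L$ at a point $z$ of a smooth projective variety. It is positive exactly when $z\notin\Bp(L)$, and it is a continuous function on the whole real N\'eron--Severi space \cite[Theorem 6.2]{ELMNP}. If $L$ is big and rational, and some integral multiple $mL$ separates $m$-jets at $z$, then it is at least $1$ \cite[Proposition 6.6]{ELMNP}.

\begin{proposition}
\label{Prop: continuity}
The value $t=0$ is good.
\end{proposition}

\begin{proof}
Let $t$ be good, and let $m$ be sufficiently divisible. The divisor $mH$ separates $m$-jets at every point of $X_\Sigma$, the map $\psi$ is a local isomorphism at the corners, and $mtA$ is base point free. So the sections of $m\cL_t|_G$ separate $m$-jets at each $z_j(0)$. By Proposition \ref{Prop: extension} these sections extend to $\cX'$. Hence $m\cL_t|_{X'_s}$ separates $m$-jets at each $z_j(s)$, for general $s\in S$.

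Choose $s$ very general, so that this holds for every good $t$ and some $m$ depending on $t$. We may also assume that a rational $t\geq0$ is good if and only if $\Bp(\cL_t|_{X'_s})$ contains no $z_j(s)$. Let $\rho$ be a resolution of the normal variety $X'_s$ which is an isomorphism near the smooth points $z_j(s)$. Pulling back by $\rho$ does not change augmented base loci near these points \cite[Proposition 2.3]{BBP}. Consider the continuous function
\[e(t)=\min_j\,\epsilon\big(\|\rho^*\cL_t|_{X'_s}\|;z_j(s)\big),\qquad t\in[0,\infty).\]
For rational $t$ we have $e(t)\geq1$ if $t$ is good, and $e(t)=0$ otherwise. By continuity $e$ takes no value in $(0,1)$. Since large $t$ are good, $e(t)\geq1$ for all $t\geq0$.
\end{proof}

\subsection{The main theorem}
\begin{proposition}
\label{Prop: deformation}
Over an \'etale neighborhood of $0$, the map $\psi$ extends to a birational contraction $\Psi:\cX\dra X_\Sigma\times S$, which is a local isomorphism at the corners. Every prime divisor of $T\times S$ is a divisor of $\cU$.
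\end{proposition}

\begin{proof}
By Propositions \ref{Prop: extension} and \ref{Prop: continuity}, the divisor $\cL'$ is big over $S$ and has an ample model
\[\cY=\Proj\bigoplus_{m\geq0}H^0(\cX',m\cL').\]
The map $\Psi:\cX\dra\cY$ is a birational contraction. By the surjectivity of restriction and \eqref{Eq: sections}, the fiber $Y_0$ is $X_\Sigma$, and $\Psi$ is defined along $G$, where it restricts to $\psi$. After shrinking $S$, the flat morphism $\cY\to S$ is smooth. At the corners $\Psi$ is \'etale and birational, hence a local isomorphism.

By Proposition \ref{Prop: core}(1), the components of $\cD'$ are those extending the polar components of $D_0$. They are thus indexed by the primitive generators $u$ of the rays of $\Sigma$. The image $\cB_u\subset\cY$ of such a component dominates $S$ and contains the toric divisor $B_u\subset Y_0$, so it is a divisor. The sum $\sum_u\cB_u$ is minus the divisor of $\Omega$ on $\cY$, so it restricts to $\sum_uB_u$. Therefore $\cB_u|_{Y_0}=B_u$ for each $u$. After shrinking $S$, a collection of the $\cB_u$ has a common point only if the corresponding rays span a cone of $\Sigma$.

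For $a\in M$, the divisor $\sum_u\langle a,u\rangle\cB_u$ restricts to the divisor of $x^a$. As $H^1(\cO_{Y_0})=0$, near $Y_0$ it is the divisor of a rational function extending $x^a$. Choosing such functions for a basis of $M$ gives a rational map $\cY\dra X_\Sigma\times S$. This is a morphism, since at each point the functions indexed by some dual cone $\sigma^\vee$, with $\sigma\in\Sigma$, are regular. It is an isomorphism over $0$, and hence over a neighborhood of $0$.

Finally, a prime divisor of $T\times S$ is a divisor of $\cX'$ which is not a component of $\cD'$. So it is a divisor of $\cU$.
\end{proof}

\begin{theorem}
\label{Thm: main}
Let $\cU\to S$ be a semi-positive log smooth family over a connected base of finite type, whose fibers carry non-zero log forms. If one fiber has a torus chart, then every fiber has one.
\end{theorem}

\begin{proof}
Any two points of $S$ are joined by a chain of images of smooth connected curves, so we may assume that $S$ is such a curve. By Proposition \ref{Prop: deformation}, the generic fiber has a torus chart over a finite extension of $\CC(S)$. Replace $S$ by its normalization in this extension, and apply Proposition \ref{Prop: specialization} at each point.
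\end{proof}

\section{Explicit equations for deformations of affine log Calabi--Yau varieties}
\label{Sec: equations}

An \emph{open torus} in a variety is an open subset isomorphic to $T$. In an affine log Calabi--Yau variety, the open tori are the images of the torus charts.

\begin{theorem}
\label{Thm: affine}
Let $\cU\to S$ be a log smooth family of log Calabi--Yau varieties over a connected base of finite type, and assume that $\cU\to S$ is affine. For any two fibers there is a bijection between their sets of open tori which preserves tropical types.
\end{theorem}

\begin{proof}
We may assume that $S$ is a smooth curve and, by Theorem \ref{Thm: main}, that all fibers contain open tori. By \eqref{Eq: form} their log forms are unique up to scale, so $\Omega$ has no zeros on $\cU$. Fix $0\in S$, and a place over $0$ of an algebraic closure of $\CC(S)$. Proposition \ref{Prop: specialization} defines a specialization map from the open tori of the geometric generic fiber to those of $U_0$. It is surjective by Proposition \ref{Prop: deformation}. It suffices to show that it is injective and preserves tropical types.

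Fix an open torus in $U_0$, and let $T\times S\subset\cU$ be its extension given by Proposition \ref{Prop: deformation}. We make finite base changes when needed, and replace $S$ by the spectrum of its local ring at $0$. Let $\cE_1,\dots,\cE_r$ be the components of the complement of $T\times S$. These are horizontal divisors, and we may assume that their generic fibers are geometrically irreducible. Let $m_i$ and $F_i$ be their vectors and exchange polynomials. We scale $F_i$ so that its coefficients are regular on $S$ and its reduction $F_i(0)$ is non-zero.

\emph{Step 1: the Newton polytopes are constant.} Blowing up corresponding strata of $\cX$ and of $X_\Sigma\times S$, we may assume that each $m_i$ spans a ray of $\Sigma$. The map $\Psi^{-1}$ remains a local isomorphism at the torus fixed points over $0$. So the center of the exceptional divisor $\cE_i$ contains none of them. This center is the hypersurface $\{F_i=0\}$ in the product of a toric divisor with $S$. Hence the coefficients of $F_i$ at the vertices of $\Newt F_i$ are units, and $\Newt F_i(0)=\Newt F_i$.

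\emph{Step 2: the divisors stay irreducible.} As in \S\ref{Sec: deforming}, the restriction $\Pic\cX\to\Pic X_0$ is surjective. It is injective because $H^1(\cO_{X_0})=0$. The groups $\cO(\cU)^*/\cO(S)^*$ and $\Pic\cU$ are the kernel and cokernel of the map from boundary divisors to $\Pic\cX$. So they restrict isomorphically to the corresponding groups for $U_0$. Compare the exact sequence
\[0\to\cO(\cU)^*/\cO(S)^*\to M\to\bigoplus_i\ZZ\cE_i\to\Pic\cU\to0\]
with its analogue for $U_0$. By the five lemma, restriction is an isomorphism
\[\Lambda:\bigoplus_i\ZZ\cE_i\longrightarrow\bigoplus_E\ZZ E,\]
where $E$ runs over the components of $U_0\setminus T$.

Let $T_i$ be the split torus over $S$ with characters $x^aF_i^{-\langle a,m_i\rangle}$. By Proposition \ref{Prop: exchange} its divisor $\{F_i=0\}$ is $\cE_i$, and its other prime divisors are divisors of $T\times S$. As in Proposition \ref{Prop: specialization}, $T_i$ is thus an open subset of $\cU$. It does not meet $\cE_j$ for $j\neq i$. By Step 1, the polynomial $F_i(0)$ is not a monomial. Each of its irreducible factors defines a component $E$ which occurs in $\Lambda(\cE_i)$ with the multiplicity of that factor, and occurs in no other $\Lambda(\cE_j)$. There are only $r$ components $E$ in all. So $\Lambda$ is diagonal, and since it is invertible over $\ZZ$, its diagonal entries are $1$.

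Therefore each $F_i(0)$ is irreducible, and the components of $U_0\setminus T$ are the divisors $E_i=\cE_i|_{U_0}$, with vectors $m_i$ and exchange polynomials $F_i(0)$. Together with Step 1, this shows that the generic and the special torus have the same tropical type.

\emph{Step 3: the extension is unique.} Let $T'\times S\subset\cU$ be another family of open tori with the same fiber over $0$. After blowing up further strata, we may assume that $X_\eta\dra\PP^n_\eta\supset T'_\eta$ is a birational contraction. Let $\cE'$ be a component of the complement of $T'\times S$ in $\cU$, and denote closures in $\cX$ by a bar. Then
\[\overline{\cE'}|_{X_0}=\sum_ia_i\overline{E_i}+B,\qquad \overline{\cE_i}|_{X_0}=\overline{E_i}+C_i,\]
where $a_i\geq0$, and $B$ and $C_i$ are effective divisors supported on $D_0$. The divisor $\overline{\cE_i}$ contains no corner, since $\Psi$ contracts it, so $C_i$ has no polar component. Let $\cB$ and $\cC_i$ be the divisors supported on $\cD$ which extend $B$ and $C_i$. By the injectivity of $\Pic\cX\to\Pic X_0$,
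\[\overline{\cE'}+\sum_ia_i\cC_i\sim\sum_ia_i\overline{\cE_i}+\cB.\]
On $X_\eta$ the left hand side is effective and exceptional over $\PP^n_\eta$, so it is the only member of its linear system. The two sides are therefore equal, and $\cE'$ is one of the $\cE_i$. Hence $T_\eta\subset T'_\eta$. An open embedding of tori is a translate of a homomorphism, so $T_\eta=T'_\eta$.
\end{proof}

By \eqref{Eq: ring}, the coordinate ring of any fiber is thus obtained from that of a given one by changing the coefficients of the exchange polynomials. We give two instances.

\begin{example}
\label{Ex: hypersurface}
Suppose that one fiber is the variety $\{x_1x_1'=F\}$ of Example \ref{Ex: basic}. The torus $\{x_1\neq0\}$ has tropical type $(e_1,\Newt F)$, where $e_1,\dots,e_n$ is the standard basis of $N$. By Theorem \ref{Thm: affine} and \eqref{Eq: ring}, every fiber is isomorphic to
\[\Spec\CC[x_1,x_1',x_2^{\pm1},\dots,x_n^{\pm1}]/(x_1x_1'-F_s),\]
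for a Laurent polynomial $F_s$ with $\Newt F_s=\Newt F$.
\end{example}

\begin{example}
\label{Ex: cluster}
Suppose that one fiber is the spectrum of an upper cluster algebra with inverted frozen variables. Assume that the extended exchange matrix has full rank and primitive columns $b_1,\dots,b_r$. By \cite[Corollary 1.9]{BFZ} this algebra is the intersection of the Laurent rings of a seed and of its $r$ neighbors. So the seed torus has vectors $e_1,\dots,e_r$ and exchange polynomials $1+x^{b_i}$. Their Newton polytopes are primitive segments. It follows that the coordinate ring of every fiber is
\[\CC[x_1^{\pm1},\dots,x_n^{\pm1}]\cap\bigcap_{i=1}^r\CC[x_1^{\pm1},\dots,(x_i')^{\pm1},\dots,x_n^{\pm1}],\qquad x_ix_i'=x^{[-b_i]_+}+t_i\,x^{[b_i]_+},\]
for some $t_1,\dots,t_r\in\CC^*$, where $[\,\cdot\,]_+$ denotes the componentwise positive part. So every fiber is a cluster variety with the same exchange matrix and specialized coefficients.
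\end{example}

The existence of a relative snc compactification is essential in both theorems.

\begin{example}
\label{Ex: cubic}
Let $Q_0,Q_1$ be general quadrics in $y_0,\dots,y_4$, and let $X_s\subset\PP^4$ be the cubic
\[y_2y_3y_4=y_0^2y_1+s(y_0Q_0+y_1Q_1).\]
Let $D_s=\{y_0y_1=0\}$ and $U_s=X_s\setminus D_s$. Then $U_0\cong(\CC^*)^3$. For general $s$ the cubic $X_s$ is smooth, and $D_s$ is an anticanonical divisor formed by two smooth cubic surfaces meeting along the triangle $y_2y_3y_4=0$. By inversion of adjunction $(X_s,D_s)$ is log canonical. So near $s=0$ the $U_s$ form a smooth affine family of log Calabi--Yau varieties. However, the general $U_s$ is irrational \cite{CG}.
\end{example}

\section{Comparison with the work of Moraga--Oda}
\label{Sec: comparison}

The results of \cite{MO} concern \emph{index one log Calabi--Yau pairs}, that is, projective log canonical pairs $(Y,B)$ with $K_Y+B\sim0$. Such a pair is \emph{of cluster type} if there is a birational map $T\dra Y$, an open embedding outside codimension two, for which the divisor of $\Omega_T$ on $Y$ is $-B$ \cite{EFM}.

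\begin{theorem}
\label{Thm: pairs}
Let $(\cY,\cB)\to S$ be a projective family of index one log Calabi--Yau pairs over a connected base of finite type. Assume the following.
\begin{enumerate}
\item Each $Y_s\setminus B_s$ has terminal singularities.
\item There is a projective morphism $\rho:\cX\to\cY$, birational on each fiber, such that $\cX$ is smooth over $S$ and $\cD=\rho^{-1}(\cB)_{\mathrm{red}}$ is a relative snc divisor.
\item The divisor $\cB$ is the support of an effective Cartier divisor which is nef over $S$.
\end{enumerate}
If one fiber is of cluster type, then all fibers are.
\end{theorem}

\begin{proof}
The family $\cU=\cX\setminus\cD$ is log smooth by (2) and semi-positive by (3). Let $\Omega_s$ be a form on $Y_s$ with divisor $-B_s$. It is a log form on $U_s$, and by (1) it vanishes along every $\rho$-exceptional divisor of $U_s$. By \eqref{Eq: form}, no such divisor is a divisor of a torus chart on $U_s$. Hence $U_s$ has a torus chart if and only if $(Y_s,B_s)$ is of cluster type, and Theorem \ref{Thm: main} applies.
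\end{proof}

For a family of Fano varieties condition (3) is automatic. So for families admitting a simultaneous log resolution, Theorem \ref{Thm: pairs} recovers the invariance theorem of \cite{MO}. It extends that theorem from ample to nef anticanonical classes, and further to pairs where some positive combination of the boundary components is nef. The theorem of \cite{MO} asks only for a simultaneous dlt modification, so in that respect it is not contained in ours.

\begin{thebibliography}{99}

\bibitem{AG} H. Arg\"uz and M. Gross, \emph{The higher-dimensional tropical vertex}, Geom. Topol. 26 (2022).

\bibitem{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

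\bibitem{BBP} S. Boucksom, A. Broustet and G. Pacienza, \emph{Uniruledness of stable base loci of adjoint linear systems via Mori theory}, Math. Z. 275 (2013).

\bibitem{CKT} A. Chambert-Loir, M. Kontsevich and Y. Tschinkel, \emph{Burnside rings and volume forms with logarithmic poles}, arXiv:2301.02899.

\bibitem{CG} C. H. Clemens and P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

\bibitem{Corti} A. Corti, \emph{Cluster varieties and toric specializations of Fano varieties}, arXiv:2304.04141.

\bibitem{dFH} T. de Fernex and C. Hacon, \emph{Deformations of canonical pairs and Fano varieties}, J. Reine Angew. Math. 651 (2011).

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).

\bibitem{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. 131 (2009).

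\bibitem{EFM} J. Enwright, F. Figueroa and J. Moraga, \emph{Log Calabi--Yau pairs of birational complexity zero}, arXiv:2404.05878.

\bibitem{Fei} J. Fei, \emph{Theta functions and intrinsic mirrors of Laurent phenomenon algebras}, arXiv:2611.32571.

\bibitem{Gon} Y. Gongyo, \emph{On the minimal model theory for dlt pairs of numerical log Kodaira dimension zero}, Math. Res. Lett. 18 (2011).

\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).

\bibitem{GS} M. Gross and B. Siebert, \emph{The canonical wall structure and intrinsic mirror symmetry}, Invent. Math. 229 (2022).

\bibitem{HMX} C. Hacon, J. McKernan and C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. 20 (2018).

\bibitem{HX} C. Hacon and C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013).

\bibitem{HPT} B. Hassett, A. Pirutka and Y. Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. 220 (2018).

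\bibitem{JM} L. Ji and J. Moraga, \emph{Toricity in families of Fano varieties}, arXiv:2409.03564.

\bibitem{KY} S. Keel and T. Y. Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. 198 (2023).

\bibitem{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, 2013.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem{KT} M. Kontsevich and Y. Tschinkel, \emph{Specialization of birational types}, Invent. Math. 217 (2019).

\bibitem{MO} J. Moraga and T. Oda, \emph{Cluster type boundaries on $\PP^3$}, arXiv:2611.35850.

\bibitem{MZ} J. Moraga and J. P. Z\'u\~niga, \emph{Degenerations of cluster type varieties}, arXiv:2511.14959.

\end{thebibliography}
\end{document}
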